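\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\bra{\langle}
\def\ket{\rangle}
\def\S{\boldsymbol{S}}

\begin{document}

\title{Spin waves in weakly coupled random antiferromagnetic spin chains
beyond the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-wave velocity and low-energy spectral weight of random
antiferromagnetic spin-1/2 chains joined by a weak coupling $J_\perp$,
keeping the number of neighboring chains finite. The random phase
approximation (RPA) gives a velocity proportional to $J_\perp$, up to
logarithms. We show that this law fails, because rare spins enclosed by
singlets dominate the susceptibility. For broad bond distributions we prove
that, at very low temperature or field, the hydrodynamic velocity is bounded
by a power of $J_\perp$ whose exponent grows without limit with the disorder.
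We also prove that the ground state has far more low-energy spectral weight
than the RPA allows. Combined with the real-space renormalization group for a
single chain, the same estimate gives $v\le\exp[-c\ln^{3/2}(1/J_\perp)]$ in
three dimensions, for arbitrarily weak disorder.
\end{abstract}
\maketitle

Random exchange changes the low-energy physics of the antiferromagnetic (AF)
spin-1/2 Heisenberg chain completely. According to the real-space
renormalization group (RSRG)~\cite{mdh,fisher}, any amount of it drives the
chain into the random singlet phase, where spins pair up on all scales and no
low-energy mode propagates~\cite{motrunich,shu}. Random chain compounds such
as Cu(py)$_2$(Cl$_{1-x}$Br$_x$)$_2$ and
BaCu$_2$(Si$_{1-x}$Ge$_x$)$_2$O$_7$ nevertheless order at low temperature,
because their chains are coupled~\cite{thede1,thede2}. One would like to know
how much of the random singlet physics remains in the ordered phase.

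Theory has approached this question by replacing the $z$ neighbors of a chain
with an average field. The static order was obtained in this way by Joshi and
Yang~\cite{joshi}, and numerically by Kokalj {\em et al.}~\cite{kokalj}. Yusuf
and Yang~\cite{yy} obtained the dynamics by combining the RSRG with the
interchain random phase approximation (RPA)~\cite{schulz}. They found sharp
spin waves whose velocity along the chains is
\begin{equation}
\label{vrpa}
v_{\rm RPA}\propto zJ_\perp m\,\Gamma^{3/2},\qquad \Gamma=\ln(1/J_\perp).
\end{equation}
Here $m\sim\Gamma^{-2}$ is the ordered moment, and the intrachain cutoff is
the unit of energy. We know of no later calculation of this velocity. The
average field is justified as $z\to\infty$, but Thede {\em et
al.}~\cite{thede1} have raised the possibility that it does not apply to real
random singlet chains.

Here we keep $z$ finite and do not decouple the chains. We prove a lower bound
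on the response of a spin enclosed by strong dimers, valid whatever the state
of the surrounding system. For broad bond distributions it rigorously gives
$v\le J_\perp^{\theta/2+o(1)}$, with an explicit $\theta$ that diverges with
the disorder [Eq.~(\ref{power})], and a bound on the spectral weight
[Eq.~(\ref{weight})]. Applied after the RSRG, it gives
$v\le\exp[-c\Gamma^{d/(d-1)}]$ in $d$ dimensions for any disorder
[Eq.~(\ref{universal})]. This last result has the status of other RSRG results
and is not a theorem. The velocity bounds refer to a temperature or field far
below $J_\perp$; we discuss strictly zero temperature and field at the end.

Several ingredients are borrowed. That an enhanced susceptibility slows the
spin waves is known from diluted antiferromagnets~\cite{hk,defects}. Weighing
the probability of a rare region against its response is the standard
Griffiths argument~\cite{vojta}. The comparison of a quantum spin system with
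percolation in space and imaginary time follows Refs.~\cite{ckp,bu}.

We consider $N$ spins on a periodic hypercubic lattice with even sides in
$d\ge2$ dimensions, so that $z=2(d-1)$. The Hamiltonian is
\begin{equation}
\label{ham}
H=\sum_{i,\vec n}J_{i,\vec n}\,\S_{i,\vec n}\cdot\S_{i+1,\vec n}
+J_\perp\sum_{i,\bra\vec n\vec n'\ket}\S_{i,\vec n}\cdot\S_{i,\vec n'}
-h\sum_r\eta_rS^z_r-B\sum_rS^x_r .
\end{equation}
Here $r=(i,\vec n)$, and $\eta_r=\pm1$ labels the sublattices. The
$J_{i,\vec n}\in[0,1]$ are independent with a common distribution $P(J)$. The
staggered field $h\ge0$ selects the N\'eel axis and is sent to zero after
$N\to\infty$. We study three disorder-averaged quantities per site:
the uniform transverse susceptibility $\chi_\perp(T)$ at $B=0$; the
ground-state magnetization $M(B)$ at $h=0$; and the ground-state transverse
weight at $B=0$,
\begin{equation}
I(\omega)=\frac1N\sum_r\ \sum_{j:\,E_j-E_0\le\omega}|\bra j|S^x_r|0\ket|^2 .
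\end{equation}
The last is the dynamic structure factor integrated over the Brillouin zone
and over frequencies up to $\omega$. Below, $c$ and $C$ are positive constants
that depend only on $d$ and $P(J)$, and $o(1)$ refers to $J_\perp\to0$.

By the velocity we mean the hydrodynamic one, which is the slope of the
Goldstone mode as $q\to0$~\cite{hh,hk}:
\begin{equation}
\label{hydro}
v_\parallel^2=\rho_\parallel/\chi,\qquad v_\perp^2=\rho_\perp/\chi .
\end{equation}
The $\rho$'s are the stiffnesses along and across the chains. The
susceptibility is $\chi=\chi_\perp(T)$ in zero field, and $\chi=dM/dB$ in the
canted ground state. Twisting the equilibrium state uniformly, by a small
angle $\phi$ per bond, costs at most $J\phi^2/4$ on a bond $J$. Therefore
\begin{equation}
\label{stiff}
\rho_\parallel\le1/2,\qquad\rho_\perp\le J_\perp/2,
\end{equation}
and it is enough to bound $\chi$ from below. The RPA gives
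\begin{equation}
\label{chirpa}
\chi_{\rm RPA}=\frac{\chi_{1D}}{1+zJ_\perp\chi_{1D}}<\frac1{zJ_\perp},
\end{equation}
however accurately the single-chain response $\chi_{1D}$ is computed. This is
the inequality that we will find violated.

Our tool is the loop representation~\cite{toth,an}. It applies to any exchange
Hamiltonian whose bonds $e$ have $J_e\ge0$ between the sublattices and
$J_e\le0$ within a sublattice; the second case will be needed later. Rotate
the spins with $\eta_r=-1$ by $\pi$ about the $y$ axis. Up to constants, an AF
bond becomes $-\frac12J_e\sum_{\sigma\sigma'}|\sigma\sigma\ket
\bra\sigma'\sigma'|$, and a ferromagnetic bond is $-\frac12|J_e|$ times the
permutation operator. Expanding $e^{-\beta H}$ then places links on each bond
at Poisson rate $|J_e|/2$ in imaginary time. A world line that meets a link
jumps to the other end of the bond, and reverses its time direction if the
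bond is AF. The lines close into loops $\gamma$, which we orient upward on one
sublattice and downward on the other. Each loop carries the weight
\begin{equation}
\label{loopweight}
{\rm tr}\,{\cal P}\exp\Big[\frac12\oint_\gamma
(h\sigma^z+B\eta\,\sigma^x)\,ds\Big],
\end{equation}
where $s$ is the vertical arc length and ${\cal P}$ denotes path ordering. We
write $L_\gamma$ for the length of the loop, and $w_\gamma$ for its winding
number, defined by $\oint_\gamma\eta\,ds=\beta w_\gamma$. Equivalently,
$w_\gamma$ is the sum of $\eta_r$ over the sites that $\gamma$ occupies at any
fixed time.

At $B=0$ the weight is $2\cosh(hL_\gamma/2)$. This defines a probability
measure on the links, with average ${\mathbb E}$. From
Eq.~(\ref{loopweight}) we obtain
\begin{eqnarray}
Z(B)/Z(0)&=&{\mathbb E}\prod_\gamma\cosh(\beta Bw_\gamma/2)\qquad(h=0),
\label{zb}\\
\chi_\perp&=&\frac{1}{4\beta N}\,{\mathbb E}\sum_\gamma\oint\!\!\oint
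\eta(s)\eta(s')\,G_\gamma(|s-s'|)\,ds\,ds',
\label{chiloop}\\
\bra S^x_r(\tau)S^x_r(0)\ket&=&\frac14\,{\mathbb E}
\big[G_\gamma(s);\ (r,0)\mbox{ and }(r,\tau)\mbox{ lie on one loop }
\gamma\big].
\label{auto}
\end{eqnarray}
In the last line $s$ is the length of either arc between the two points. The
kernel is
\begin{equation}
G_\gamma(s)=\frac{\cosh[h(L_\gamma/2-s)]}{\cosh(hL_\gamma/2)},
\qquad e^{-hs}\le G_\gamma(s)\le1 .
\end{equation}
Its Fourier coefficients on the loop are proportional to $1/(h^2+k^2)$, so
every loop contributes a nonnegative amount to Eq.~(\ref{chiloop}).

The links are not independent, but they can be compared with independent ones.
A new link interchanges the continuations of two oriented lines, so it either
joins two loops or splits one. Joining loops of lengths $L_1$ and $L_2$
multiplies the weight by $\frac12[1+\tanh(hL_1/2)\tanh(hL_2/2)]$, and
splitting multiplies it by the inverse. Given all other links, the rate of
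links on $e$ thus lies between $|J_e|/4$ and $|J_e|$. It follows that the true
links can be made to contain a Poisson process of rate $|J_e|/4$ and to be
contained in one of rate $|J_e|$, with the Poisson processes on different
bonds independent~\cite{gk}.

To see this, propose links at rate $|J_e|$ in an auxiliary time. Give each
proposal an exponential lifetime of mean one and a uniform mark $U\in[0,1]$.
The upper process accepts every proposal, and the lower one accepts those with
$U\le1/4$. The true process accepts those for which $U|J_e|$ is below the
conditional rate. The inclusions are preserved, and detailed balance gives the
three required stationary laws.

We now examine a single rare region, which we call a cage. A cage $\Lambda$
consists of a central site $r_0$ and disjoint pairs of sites, the dimers. Each
dimer is held together by an AF bond $J_e\ge a$. All other bonds touching
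$\Lambda$ are called weak and are assigned the number $y_e=8|J_e|/a$. We
require that the $y_e$ of the weak bonds touching $r_0$, or touching any one
dimer, add up to at most $1/8$. A path is a sequence of weak bonds
$e_1,\dots,e_k$ that starts at $r_0$, each later bond leaving the dimer at
which the previous one arrived. It is an exit path if $e_k$ ends outside
$\Lambda$. The escape rate of the cage is
\begin{equation}
\label{escape}
\epsilon=\frac a8\sum_{\rm exit\ paths}\ \prod_{j=1}^ky_{e_j}.
\end{equation}
Nothing is assumed about the size of the couplings outside $\Lambda$.

Use the lower Poisson process on the dimer bonds and the upper one on the weak
bonds. The links on a dimer bond cut the time axis of that dimer into
intervals. The weak links join these intervals to each other, to the line of
$r_0$, and to the outside. A true loop cannot cross a cut, because it turns
back there, and it can leave an interval only through a weak link. It is
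therefore confined to a connected cluster of this percolation model.

Suppose that a time segment of length $\tau$ on the line of $r_0$ is joined to
the outside through dimer intervals. We call this an escape. A shortest such
connection follows an exit path and visits distinct intervals. The stretches
of time that it spends on the dimers are then disjoint and free of cuts. A
stretch of duration $|t|$ is free of cuts with probability at most
$e^{-a|t|/4}$, and $\int e^{-a|t|/4}dt=8/a$. Integrating over the times of the
$k$ links bounds the expected number of connections along a given path by
$\tau|J_{e_1}|\prod_{j\ge2}(8|J_{e_j}|/a)$. Summing over exit paths gives
\begin{equation}
\label{pa}
{\rm Prob}(\mbox{escape from the segment})\le\tau\epsilon .
\end{equation}
A connection inside the cage from the line of $r_0$ to a dimer at a prescribed
time $t$ has $k$ links and $k$ stretches. The same counting gives
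\begin{equation}
\label{pb}
{\rm Prob}(\mbox{some dimer is joined to the line of $r_0$ at time $t$})
\le\sum_{k\ge1}8^{-k}=\frac17 .
\end{equation}

Suppose now that the sample contains $\nu N$ disjoint cages, each with escape
rate at most $\epsilon$. We derive three consequences.

First, take $T\ge10\epsilon$. By Eq.~(\ref{pa}) with $\tau=\beta$, a given
cage has no escape at all with probability at least $9/10$. The cluster of its
central line is then a union of complete loops inside the cage. At any fixed
time this cluster consists of $r_0$ and whole dimers, so the winding numbers
of its loops add up to $\eta_{r_0}=\pm1$. At least one of these loops
therefore winds. Its length is at most $\beta|\Lambda|$, so its double
integral in Eq.~(\ref{chiloop}) is at least $\beta^2-h(\beta|\Lambda|)^3$. The
other loops contribute nonnegatively, and letting $h\to0$ gives
$T\chi_\perp\ge9\nu/40$.

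Second, divide the time axis into at most $2\beta\epsilon+1$ windows of length
at most $1/(2\epsilon)$. For each window and each cage, the probability of no
escape is at least $1/2$. All these events are favored by adding cuts and by
removing weak links. They are therefore positively correlated, by the Harris
inequality for Poisson processes~\cite{lp}. When all of them occur, every cage
contains a winding loop, and Eq.~(\ref{zb}) gives
\begin{equation}
Z(B)/Z(0)\ge\big[2^{-2\beta\epsilon-1}\cosh(\beta B/2)\big]^{\nu N}.
\end{equation}
As $\beta\to\infty$, the ground-state energy per site thus obeys
$e_0(0)-e_0(B)\ge\nu(B/2-2\epsilon\ln2)$. Since $e_0$ is concave,
$M(B)\ge\nu(1/2-2\epsilon\ln2/B)$.

Third, take $\omega\ge10\epsilon$ and $\tau=2/\omega$. By Eqs.~(\ref{pa}) and
(\ref{pb}), with probability at least $1-1/5-2/7>1/2$ there is no escape from
the segment $[0,\tau]$, and no dimer is joined to the central line at time $0$
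or $\tau$. Everything attached to the segment then lies in
$\Lambda\times(0,\tau)$. The oriented loop that enters this region at one end
of the segment must leave it at the other, after an arc of length at most
$\tau|\Lambda|$. Equation~(\ref{auto}) gives
$\bra S^x_{r_0}(\tau)S^x_{r_0}(0)\ket\ge\frac18e^{-h\tau|\Lambda|}$ for all
$\beta>\tau$, and hence in the ground state. The total spectral weight of
$S^x_{r_0}$ is $1/4$, so frequencies above $\omega$ contribute at most
$e^{-2}/4$ to this correlator. As $h\to0$, the weight below $\omega$ is
therefore at least $1/8-e^{-2}/4>1/12$.

Collecting the three results, we have proved that for every $E\ge10\epsilon$
\begin{equation}
\label{three}
\chi_\perp(T=E)\ge\frac{\nu}{5E},\qquad M(B=E)\ge\frac\nu3,\qquad
I(\omega=E)\ge\frac\nu{12}.
\end{equation}
These bounds are linear in $\nu$, so they can be averaged over the disorder.
With Eqs.~(\ref{hydro}) and (\ref{stiff}) they give
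\begin{equation}
\label{vbound}
v_\parallel^2\le3E/\nu,\qquad v_\perp^2\le3J_\perp E/\nu .
\end{equation}
Equation~(\ref{vbound}) holds in zero field at temperature $T=E$. It also
holds at $T=0$ for the harmonic mean of $v^2$ over the fields $0\le B\le E$,
because the mean of $dM/dB$ over this range is $M(E)/E$.

It remains to count the cages in the model (\ref{ham}). Choose two thresholds
$a$ and $b$, let $P_a={\rm Prob}(J\ge a)$ and $P_b={\rm Prob}(J\le b)$, and
set
\begin{equation}
\kappa=\ln\frac{a}{256\,b},\qquad g=\ln\frac{a}{256\,zJ_\perp},\qquad
0<\kappa\le g .
\end{equation}
Put $r_0$ at the origin. On its chain, pair the sites as $(1,2),(3,4),\dots$
and $(-1,-2),(-3,-4),\dots$. On the other chains, pair them as $(2j,2j+1)$.
For a real number $K\ge1$, let $\Lambda$ contain the sites with
\begin{equation}
|\vec n|<K,\qquad |i|\le L_{\vec n}=|\vec n|+2(K-|\vec n|)\,g/\kappa,
\end{equation}
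together with their partners. Here $|\vec n|$ is the lattice distance between
chains. We demand $J\ge a$ on the dimers, and $J\le b$ on the other intrachain
bonds touching $\Lambda$. Then $y_e\le e^{-\kappa}/32$ on a weak intrachain
bond, and $y_e=e^{-g}/(32z)$ on an interchain bond. A dimer touches two bonds
of the first kind and $2z$ of the second, and $r_0$ touches no more. The
prefactors $1/32$ and $1/(32z)$ therefore add up to at most $1/8$, and
$\Lambda$ is a cage.

Consider an exit path that ends at $(i,\vec n)$ after $k_\parallel$ intrachain
and $k_\perp$ interchain steps. Each dimer that it passes shifts $i$ by at
most one, so $|i|\le2k_\parallel+k_\perp$. Also $k_\perp\ge|\vec n|$. If
$|\vec n|\ge K$, then $gk_\perp\ge Kg$. Otherwise $|i|>L_{\vec n}$, and
$\kappa\le g$ gives
\begin{equation}
gk_\perp+\kappa k_\parallel\ge g|\vec n|
+\frac\kappa2\,(|i|-|\vec n|)\ge Kg .
\end{equation}
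Every exit path thus carries a factor of at most $e^{-Kg}$, and the prefactors
sum to at most $\sum_k8^{-k}=1/7$. Hence $\epsilon\le e^{-Kg}/56$, and
Eq.~(\ref{three}) applies for all $E\ge e^{-Kg}$.

On chain $\vec n$ we have constrained at most $L_{\vec n}+4$ bonds of each
type. Tile the lattice with boxes of volume at most $CK^dg/\kappa$, each large
enough for one cage. The mean density of disjoint cages then satisfies
\begin{equation}
\label{density}
\nu\ge\frac{c\kappa}{gK^d}\,(P_aP_b)^{V(K)g/\kappa+CK^d},\qquad
V(K)=2\sum_{|\vec n|<K}(K-|\vec n|).
\end{equation}
At integer $K$, $V=2K^2$ for $d=2$ and $V=\frac23K(2K^2+1)$ for $d=3$.

Now let $J_\perp\to0$ at fixed $a$ and $b$. Then $g=\Gamma-O(1)$, and since
$V$ is continuous we may replace $e^{-Kg}$ by $J_\perp^K$. Optimizing over $a$
and $b$ gives, for each fixed $K\ge1$,
\begin{equation}
\label{nuK}
\nu\ge J_\perp^{V(K)/W+o(1)}\quad\mbox{at}\quad E=J_\perp^K,\qquad
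W=\sup_{a>256b>0}\frac{\ln(a/256b)}{\ln[1/(P_aP_b)]},
\end{equation}
provided that $W>0$. The number $W$ measures the breadth of the distribution.
The usual family $P(J)=J^{-1+1/\Delta}/\Delta$ has $W\ge\Delta$, as one sees
by letting $b\to0$ at fixed $a$. If $P_b$ vanishes more slowly than any power
of $b$, then $W=\infty$.

For finite $W$, we insert Eq.~(\ref{nuK}) into Eqs.~(\ref{three}) and
(\ref{vbound}) and choose the best $K$. This gives our first main result:
\begin{equation}
\label{power}
\begin{gathered}
\chi\ge J_\perp^{-\theta+o(1)},\qquad
v_\parallel\le J_\perp^{\theta/2+o(1)},\qquad
v_\perp\le J_\perp^{(1+\theta)/2+o(1)},\\
\theta=\max_{K\ge1}\big[K-V(K)/W\big].
\end{gathered}
\end{equation}
These bounds hold at the temperature, or over the field range, $E=J_\perp^K$.
For large $W$ the exponent grows as $W^{1/(d-1)}$, and $\theta\simeq\sqrt W/3$
in three dimensions. There $V(2)=12$ and $V(3)=38$. So Eq.~(\ref{chirpa})
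fails by a power of $J_\perp$ when $W>12$, and Eq.~(\ref{vrpa}) does when
$W>38$. In both cases $E$ is far below the mean field $zJ_\perp m$, so the RPA
would predict its zero-temperature, zero-field values.

When $W=\infty$, Eq.~(\ref{nuK}) makes the velocity smaller than any power of
$J_\perp$. An explicit rate follows if $P_b\ge[\ln(1/b)]^{-A}$ for some $A$
and all small $b$. This class includes distributions with a finite variance of
$\ln J$. Taking $b=zJ_\perp$ in Eq.~(\ref{density}) gives
$\nu\ge\exp(-CK^d\ln\Gamma)$. The choice $K=c(\Gamma/\ln\Gamma)^{1/(d-1)}$,
with $c$ small, makes $E/\nu\le e^{-Kg/2}$ at $E=e^{-Kg}$. Hence, still
rigorously,
\begin{equation}
\label{logtail}
v_\parallel\le\exp\!\big[-c\,\Gamma^{d/(d-1)}/(\ln\Gamma)^{1/(d-1)}\big].
\end{equation}

The bound on the spectral weight needs neither a temperature nor a uniform
field. For each fixed $K\ge1$, Eqs.~(\ref{three}) and (\ref{nuK}) give
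\begin{equation}
\label{weight}
I(\omega=J_\perp^K)\ge J_\perp^{V(K)/W+o(1)} .
\end{equation}
In the RPA the only excitations below $zJ_\perp m$ are the spin waves. Their
weight is $I\propto m^2\omega^{d-1}/(\chi_\perp v_\parallel v_\perp^{d-1})$,
which is $(\omega/J_\perp)^{d-1}$ up to logarithms. In three dimensions at
$\omega=J_\perp^2$, the true weight exceeds this by a diverging power as soon
as $W>6$.

We now turn to arbitrary disorder. For this we accept the RSRG description of
a single chain, as in Ref.~\cite{yy}, but we still do not use the RPA. The
idea is to build the cage from renormalized bonds, whose distribution is broad
even when $P(J)$ is narrow.

We decimate each chain down to the scale $\Omega=J_\perp^{1/2}$, where the
interchain coupling is still a small perturbation. The remaining bonds are
independent, with strengths $\Omega e^{-\zeta}$ and lengths $l$. The joint law
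of $(\zeta/\Gamma,\,l/\Gamma^2)$ approaches a fixed law with positive
density~\cite{fisher}. Let $\ell=\Gamma^2$. Among the bonds with
$\ell\le l\le2\ell$, call a bond strong if $\zeta\le\Gamma/8$ and weak if
$\zeta\ge\Gamma/2$. Each type has a probability bounded below independently of
$J_\perp$. Strong bonds are at least $a=J_\perp^{5/8}$, and weak ones are at
most $J_\perp$.

Next we need the couplings between surviving spins on different chains. When
the pair $(2,3)$ with bond $J_{23}$ is decimated, first-order perturbation
theory gives
\begin{equation}
\S_2\to\frac{J_{34}\S_4-J_{12}\S_1}{2J_{23}},\qquad
\S_3\to-\frac{J_{34}\S_4-J_{12}\S_1}{2J_{23}} .
\end{equation}
By induction, every microscopic spin becomes
$\S_i\to\sum_\alpha u_{i\alpha}\S_\alpha$, where $\alpha$ runs over the two
surviving spins on either side of $i$. The coefficients satisfy
$\sum_\alpha|u_{i\alpha}|\le1$ and have the sign $\eta_i\eta_\alpha$. The
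effective interchain coupling $J_\perp\sum_iu_{i\alpha}u_{i\alpha'}$ is thus
AF between the sublattices and ferromagnetic within one. This is the sign
structure for which Eq.~(\ref{three}) was proved. Where all bonds have
$l\le2\ell$, these couplings have range at most $4\ell$, and their magnitudes
add up to at most $4z\ell J_\perp$ on each spin. The decimated singlets carry
no spin, so the uniform field acts on the survivors without renormalization.

Take the chains with $|\vec n|<R$, for an integer $R$. On each of them demand
that strong and weak bonds alternate throughout $|i|\le(6R+8)\ell$. The one
exception is a spin $r_0$ on the central chain, within $2\ell$ of the origin,
which has weak bonds on both sides. This constrains $O(R)$ bonds on each of
$O(R^{d-1})$ chains, so it has probability at least $e^{-CR^d}$. Let the cage
consist of the surviving spins with $|i|\le6R\ell$ and their partners. For
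small $J_\perp$, the $y_e$ on any dimer, or on $r_0$, add up to at most
\begin{equation}
8(2+8z\ell)J_\perp^{3/8}\le J_\perp^{1/3}.
\end{equation}
After $k$ steps a path has $|i|\le6k\ell$ and $|\vec n|\le k$. An exit path
therefore has at least $R$ steps, and $\epsilon\le aJ_\perp^{R/3}$.

The RSRG omits terms of order $k\ge2$ in $J_\perp$ that pass through decimated
singlets. Up to logarithms these are of size $\Omega(J_\perp/\Omega)^k$, and
they extend over at most $k$ interchain steps and $O(k\ell)$ sites. By power
counting they are no more effective than $O(k)$ steps of an exit path, so they
affect only the constants.

Choosing $R$ just above $3\ln(1/E)/\Gamma$, we find for $E\le J_\perp$
\begin{equation}
\label{nuE}
\nu(E)\ge\Gamma^{-2}\exp\!\Big[-C\Big(\frac{\ln E}{\ln J_\perp}\Big)^{d}\Big].
\end{equation}
At $\omega=J_\perp^K$, for any fixed $K$, the weight $I(\omega)$ is thus at
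least of order $\Gamma^{-2}$, while the RPA makes it vanish as a power of
$J_\perp$ for $K>1$. Moreover $\nu(E_*)\ge E_*^{1/2}$ at
$E_*=\exp[-c\Gamma^{d/(d-1)}]$, if $c$ is small. Equations~(\ref{three}) and
(\ref{vbound}) at $E=E_*$ give our second main result:
\begin{equation}
\label{universal}
\chi\ge\exp\!\big[c\,\Gamma^{d/(d-1)}\big],\qquad
v_\parallel,\,v_\perp\le\exp\!\big[-c\,\Gamma^{d/(d-1)}\big].
\end{equation}
In three dimensions the velocity is at most $\exp[-c\ln^{3/2}(1/J_\perp)]$, in
place of the $J_\perp\ln^{-1/2}(1/J_\perp)$ of Eq.~(\ref{vrpa}). The exponent
of $\Gamma$ agrees with that in the rigorous bound (\ref{logtail}).

The construction also shows why the RPA misses the effect. The cage with $R=2$
already has an escape rate smaller than $J_\perp$ by a power. It involves
$z+1$ chains, so its probability is exponentially small in $z$. It disappears
if $z\to\infty$ first, but it violates Eq.~(\ref{chirpa}) once $\Gamma$
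exceeds a constant times $z$. The limits $z\to\infty$ and $J_\perp\to0$ do not
commute.

Our results have three limitations. We have not proved that the system orders;
the bounds hold whether or not it does. The bounds are one-sided, and we have
not shown that the exponent $d/(d-1)$ is optimal. Finally, the velocity at
strictly $T=B=0$ requires one more assumption, namely that the N\'eel order
polarizes the caged spins. A spin polarized by an exchange field of order
$\epsilon$ or less has a transverse susceptibility of order $1/\epsilon$ or
more, and the same velocity bounds then follow. This assumption is natural for
a spin so weakly coupled to an ordered medium, but we have not proved it. It
is not used in any of the displayed results.

Neutron scattering on doped CuGeO$_3$ has found sharp spin
waves~\cite{martin}. This does not conflict with our results, which concern
weak interchain coupling and the limit $q\to0$. A caged spin cannot follow a
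mode much faster than its escape rate. The clearest signatures should
therefore appear in static and local probes. Equations~(\ref{three}) and
(\ref{nuE}) predict a nearly Curie-like susceptibility at temperatures far
below $J_\perp$, a magnetization that rises steeply in very small fields, and
slow transverse fluctuations accessible to magnetic resonance and muon spin
relaxation. The velocity inferred from the static susceptibility should also
fall well below that measured with neutrons. The very inhomogeneous ordered
state of BaCu$_2$(Si$_{1-x}$Ge$_x$)$_2$O$_7$~\cite{thede2}, and the weak
interchain coupling of the bromine-rich
Cu(py)$_2$(Cl$_{1-x}$Br$_x$)$_2$~\cite{thede1}, make these compounds natural
places to look.

\end{document}
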